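\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Exact and Approximate GHZ Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the GHZ tensors that arise from the perfect matchings of a weighted,
edge-colored graph. We prove the Krenn--Gu Conjecture, that on more than four
vertices at most two colors are possible, over every field of characteristic
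zero or sufficiently large characteristic. We also bound the number of colors
in the approximate and heralded versions of the problem, independently of the
number of vertices. A limit of such graphs has at most six colors, and with $s$
auxiliary modes the maximum is $s+O(\log s)$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Definitions}

Let $k$ be a field, $V$ a set of $n$ vertices, and $[d]=\{1,\dotsc,d\}$ a set
of colors. A \emph{weighting} is a family of scalars $w_{uv}^{ab}=w_{vu}^{ba}$,
for $u,v\in V$ and $a,b\in[d]$, with $w_{uu}^{ab}=0$. We regard $w_{uv}^{ab}$
as the total weight of the edges $uv$ that have color $a$ at $u$ and color $b$
at $v$. Thus parallel and bichromatic edges are both allowed.

A \emph{word} on $S\subset V$ is a map $\omega\colon S\to[d]$, and a
\emph{tensor} on $S$ is an array $T=(T_\omega)$ indexed by these words. We write
$c^S$ for the constant word with value $c$, and $\delta_c$ for the tensor that
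is $1$ at $c^S$ and $0$ elsewhere. Each word has a hafnian
$$H_\omega=\sum_M\prod_{uv\in M}w_{uv}^{\omega(u)\omega(v)},$$
where $M$ runs over the perfect matchings of $S$. The empty word has hafnian
$1$. We call $w$ a \emph{GHZ weighting} if the tensor $H=(H_\omega)$ on $V$
equals
$$\Delta_{n,d}=\delta_1+\dotsb+\delta_d.$$
Other nonzero coefficients on the $\delta_c$ can be made $1$ by rescaling the
weights at one vertex.

A \emph{source} is a function $\mu$ on $V\times[d]$ with values in $k$, or in a
polynomial ring over $k$. For a word $\omega$ on $S$ put
$$E_\omega(\mu)=\sum_{A\subset S}H_{\omega|S\setminus A}\prod_{v\in A}\mu(v,\omega(v)).$$
This is a sum over all partial matchings of $S$, with the uncovered vertices
weighted by $\mu$. Let $E_S(\mu)$ be the tensor with these entries. If $\Lambda$
is a vector space of $k$-valued sources, let $\E_S(\Lambda)$ be the linear span
of the $E_S(\mu)$ with $\mu\in\Lambda$.

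Finally, for $k=\C$, let $\G(n,d,s)$ be the Zariski closure of the union of the
spaces $\E_V(\Lambda)$, over all weightings and all $\Lambda$ with
$\dim\Lambda\le s$. So $\G(n,d,0)$ is the closure of the set of tensors $H$. We
will see that $\G(n,d,s)$ contains the tensors of all graphs with $s$ additional
vertices of prescribed color, known as \emph{heralds}.

\subsection{Background}

Krenn, Gu and Zeilinger \cite{KGZ} observed that perfect matchings describe the
states produced by photon pair sources when one photon is detected in each
output path. The tensor $\Delta_{n,d}$ is the Greenberger--Horne--Zeilinger
state of $n$ particles in dimension $d$. An even cycle with alternating colors
gives $\Delta_{n,2}$, and the three perfect matchings of $K_4$ give
$\Delta_{4,3}$. The question of what else can occur is posed in \cite{KGS}, and
the expected answer is known as the Krenn--Gu Conjecture.

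\begin{conjecture}\label{KGconj}
If $n\ge6$ is even and $d\ge3$, there is no GHZ weighting over $\C$.
\end{conjecture}

Bogdanov \cite{Bo} settled the case of positive weights, where no cancellation
is possible. Some small cases without bichromatic edges were done by computer in
\cite{CKA}. Chandran and Gajjala \cite{CG1} proved $d<n/\sqrt2$ for simple
graphs, and with Illickan \cite{CGI} they treated cubic graphs and graphs of
connectivity at most two. The latest papers I know of are \cite{CG2}, on
connectivity, and \cite{KFT}, which proves a no-go theorem in high dimension.
Both present the general statement as a conjecture, and the published upper
bounds on $d$ for arbitrary graphs that I know of all grow with $n$.

Two further questions are raised in \cite{KGS}: how well $\Delta_{n,d}$ can be
approximated, and what can be done with heralds. Conjecture \ref{KGconj} answers
neither. Indeed, it is well known that weightings of the triangular prism come
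arbitrarily close to $\Delta_{6,3}$.

We follow Kirkup \cite[\S\S2, 3, 5]{Ki} in relying on multilinearity, and our
argument resembles a device of his. He adjoins
permanents with repeated columns to the ordinary ones, and uses Laplace expansion
to show that a matrix built from all of them has small rank. When the ordinary
permanents vanish, the minors of this matrix force repeated ones to vanish too.
We prove similar statements for hafnians, replacing a minor by a product of determinants, one
at each vertex of an odd set. The symmetry that makes this possible is the
classical orthogonal invariance of independent copies of a Gaussian vector.

One more debt should be recorded. I recall an informal online draft proposing a
proof of Conjecture \ref{KGconj} through ``two-replica'' reflection and rotation
identities. Its steps were the vanishing of higher-order terms on two-colored
words, the removal of bichromatic edges, a polynomial differential equation, and
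Bogdanov's argument. I cannot give a reference for it or confirm its status.
Sections \ref{repsec}--\ref{KGsec} follow that plan, for which I claim no
credit, and if the draft is correct then priority for the exact complex case
belongs to it. The proofs here have been worked out anew, in a form that also
applies in positive characteristic. Theorem \ref{limitthm} does not depend on
those sections and is, to my knowledge, new.

\subsection{Overview}

Section \ref{multi} contains the identities used throughout, and Section
\ref{fewsec} reviews what Laplace expansion alone gives. In Section
\ref{eqsec} we find explicit equations for $\G(n,d,s)$ and prove

\begin{thm}\label{limitthm}
Let $n\ge3$ and $s\ge0$. Let $\ell$ be a positive integer such that $n-\ell$ is
odd and $2^\ell>s+2\ell$. If $\Delta_{n,d}\in\G(n,d,s)$, then
$$d\le s+2\ell.$$
In particular, if $n\ge4$ is even and $\Delta_{n,d}$ is a limit of tensors $H$,
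then $d\le6$.
\end{thm}

One can take $\ell=\log_2(s+1)+O(1)$. We show that $d=s+3$ occurs for every even
$n\ge4$, so the bound is sharp up to the logarithmic term.

We then turn to exact solutions. Section \ref{repsec} treats hafnians with a
repeated row. Section \ref{bisec} excludes bichromatic edges, and Section
\ref{monosec} determines the contribution of each remaining edge. In Section
\ref{KGsec} we deduce Conjecture \ref{KGconj} in the following form.

\begin{thm}\label{mainthm}
Let $n\ge4$ be even, let $d\ge3$, and suppose that $\chara k=0$ or
$\chara k>n-4$. If there is a GHZ weighting over $k$, then $n=4$, $d=3$, and the
nonzero weights form the three perfect matchings of $K_4$, one in each color.
\end{thm}

\section{The Multilinearity of the Hafnian and the Bracket}\label{multi}

Fix a weighting. A vertex $p$ and a color $a$ determine a source
$\lambda_p^a(v,c)=w_{pv}^{ac}$, which we call a \emph{row}. For a vector
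$t=(t_1,\dotsc,t_d)$ put $\lambda_p^t=\sum_at_a\lambda_p^a$. We write
$\partial_\nu E_\omega(\mu)$ for the coefficient of $z$ in
$E_\omega(\mu+z\nu)$.

Let $\omega$ be a word on $S$, let $p\notin S$, and let $a\omega$ be the
extension of $\omega$ that gives $p$ the color $a$. In a partial matching, $p$
is either uncovered or matched to a vertex of $S$. This gives the Laplace
expansion at $p$,
\begin{equation}\label{laplace}
E_{a\omega}(\mu)=\mu(p,a)E_\omega(\mu)+\partial_{\lambda_p^a}E_\omega(\mu).
\end{equation}
The \emph{contraction} at $p$ of a tensor $T$ on $S\cup\{p\}$ with $t\in k^d$ is
the tensor on $S$ with entries $\sum_at_aT_{a\omega}$.

\begin{lemma}\label{contract}
Let $k=\C$. If $T\in\E_{S\cup\{p\}}(\Lambda)$, then its contraction at $p$ with
$t$ lies in $\E_S(\Lambda+\C\lambda_p^t)$.
\end{lemma}
\begin{proof}
We may take $T=E_{S\cup\{p\}}(\mu)$ with $\mu\in\Lambda$. By \eqref{laplace} the
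contraction is a linear combination of two coefficients of the polynomial
$z\mapsto E_S(\mu+z\lambda_p^t)$. By interpolation, the coefficients lie in the
span of the values.
\end{proof}

Prescribing the color of a herald is a contraction. So a graph with $s$ heralds
does give a point of $\G(n,d,s)$.

An \emph{$r$-frame} on $S$ is a choice of $r$ distinct colors
$c(v,1),\dotsc,c(v,r)$ at each $v\in S$. A family $\sigma=(\sigma_v)_{v\in S}$ of
permutations of $[r]$ then gives $r$ words
$\omega^\sigma_i(v)=c(v,\sigma_v(i))$. The \emph{bracket} of $r$ tensors on $S$
is the multilinear form
$$[T^1,\dotsc,T^r]=\sum_\sigma\Bigl(\prod_{v\in S}\sgn\sigma_v\Bigr)
\prod_{i=1}^rT^i_{\omega_i^\sigma}.$$
When $S$ is a single vertex, this is an $r\times r$ minor.

We need to expand the bracket of $E_S(\mu_1),\dotsc,E_S(\mu_r)$. Call the
elements of $S\times[r]$ \emph{slots}. To the slot $\xi=(v,j)$ attach the color
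$c(v,j)$ and the column vector
$$m(\xi)=\bigl(\mu_i(v,c(v,j))\bigr)_{i=1}^r.$$
Let $M$ be a partial matching of the slots, and let $w(M)$ be the product of the
weights of its colored edges. Let $e_1,\dotsc,e_r$ be the standard basis
vectors. Given $\iota\colon M\to[r]$, put $u_\xi=e_{\iota(f)}$ if $\xi$ lies on
the edge $f\in M$, and $u_\xi=m(\xi)$ if $\xi$ is uncovered. Define
$$N_M=\sum_{\iota\colon M\to[r]}\ \prod_{v\in S}\det(u_{(v,1)},\dotsc,u_{(v,r)}).$$

\begin{lemma}\label{orth}
We have
$$[E_S(\mu_1),\dotsc,E_S(\mu_r)]=\sum_Mw(M)N_M.$$
If $g$ is an $r\times r$ matrix over $k$ with $gg^T=I$, then replacing each
$\mu_i$ by $\sum_jg_{ij}\mu_j$ multiplies this bracket by $(\det g)^{|S|}$.
\end{lemma}
\begin{proof}
Expand the determinants in $N_M$. A term is indexed by a family $\sigma$, and it
uses coordinate $i$ of the vector in the slot $(v,\sigma_v(i))$. Say that this
slot is assigned to $i$. After summing over $\iota$, an edge of $M$ contributes
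$1$ if its ends are assigned to the same index and $0$ otherwise. For fixed
$\sigma$, the surviving $M$ therefore correspond to $r$-tuples of partial
matchings of $S$, the $i$th being colored by $\omega_i^\sigma$ and having its
uncovered vertices weighted by $\mu_i$. Their sum is
$\prod_iE_{\omega_i^\sigma}(\mu_i)$, which proves the formula.

The substitution replaces each $m(\xi)$ by $gm(\xi)$. Since
$\sum_ie_i\otimes e_i=\sum_ige_i\otimes ge_i$, we may also replace each $e_i$ by
$ge_i$ without changing the sum over $\iota$. Every determinant is then
multiplied by $\det g$.
\end{proof}

The next proposition is analogous to the vanishing of minors in
\cite[\S2]{Ki}.

\begin{proposition}\label{odd}
Let $k=\C$, let $|S|$ be odd, and let $\dim\Lambda<r$. Then
$[T^1,\dotsc,T^r]=0$ for every $r$-frame and all
$T^1,\dotsc,T^r\in\E_S(\Lambda)$.
\end{proposition}
\begin{proof}
Let $\nu_1,\dotsc,\nu_{r-1}$ span $\Lambda$. By multilinearity we may assume
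that $T^i=E_S(\sum_jz_{ij}\nu_j)$. The bracket is a polynomial in the
$r\times(r-1)$ matrix $Z=(z_{ij})$. If $Z$ is real, its columns lie in a
hyperplane of $\R^r$. The reflection $g$ in that hyperplane has $gZ=Z$ and
$\det g=-1$, so by Lemma \ref{orth} the bracket equals its own negative. A
polynomial that vanishes at all real points is zero.
\end{proof}

For $r=2$ we need more precise information, valid in every characteristic. For
vectors with two coordinates, write $P\cdot Q=P_1Q_1+P_2Q_2$.

\begin{lemma}\label{two}
Let $\nu_1,\dotsc,\nu_h$ be sources with values in $R$, where $R$ is $k$ or a
polynomial ring over $k$. Let $Z^1,\dotsc,Z^h$ be pairs of new indeterminates.
Fix a $2$-frame on $S$, and put
$$D=\Bigl[E_S\Bigl(\sum_jZ^j_1\nu_j\Bigr),\,E_S\Bigl(\sum_jZ^j_2\nu_j\Bigr)\Bigr].$$
If $|S|$ is even, then $D$ is a polynomial over $R$ in the products
$Z^i\cdot Z^j$. If $|S|$ is odd and $h=1$, then $D=0$.
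\end{lemma}
\begin{proof}
Write $\det(u,u')=u^TJu'$, so that $J^T=-J$ and $J^2=-I$. Given $M$, also join
the two slots of each vertex. The result is a union of paths and cycles, and
$N_M$ is a product over these components.

A cycle through $j$ vertices of $S$ contributes $\pm\tr J^j$, an integer that
vanishes for odd $j$. A path through $j$ vertices, with uncovered ends
$\xi,\xi'$, contributes $\pm m(\xi)^TJ^jm(\xi')$. This is
$\pm m(\xi)\cdot m(\xi')$ for even $j$ and $\pm\det(m(\xi),m(\xi'))$ for odd
$j$. Hence in a nonzero $N_M$ the number of determinant factors has the parity
of $|S|$.

Each $m(\xi)$ is an $R$-linear combination of the $Z^j$. The first assertion now
follows from
$$\det(P,Q)\det(X,Y)=(P\cdot X)(Q\cdot Y)-(P\cdot Y)(Q\cdot X).$$
If $h=1$, every determinant factor vanishes, which gives the second.
\end{proof}

\section{Graphs with Few Vertices}\label{fewsec}

We look at two ways of using a single Laplace expansion. The first is the
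standard geometric rank argument of \cite{KMZ}, included for completeness.

\begin{proposition}\label{weak}
If $n\ge3$ and $\Delta_{n,d}\in\G(n,d,s)$, then $d\le n+s-1$.
\end{proposition}
\begin{proof}
View a tensor $T$ on $V$ as a multilinear form in vectors $t^v\in\C^d$, one for
each vertex. Fix distinct vertices $p,q$. Let $Z(T)$ be the cone of all
$(t^v)_{v\ne q}$ at which $T$ vanishes identically in $t^q$.

Suppose that $T\in\E_V(\Lambda)$ with $\dim\Lambda\le s$. Expansion at $p$ gives
$$T=\sum_{j=1}^s\nu_j(t^p)A_j+\sum_{v\ne p}w_{pv}(t^p,t^v)B_v.$$
Here the linear forms $\nu_j$ come from a spanning set of $\Lambda$, the form
$w_{pv}$ is bilinear, and $A_j$ and $B_v$ are multilinear in the remaining
vectors. So $Z(T)$ contains the common zeros of the $\nu_j$, the $w_{pv}$ with
$v\ne p,q$, and $B_q$. These are $n+s-1$ forms of positive degree, and hence
$Z(T)$ has codimension at most $n+s-1$.

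The dimension of the cone $Z(T)$ is upper semicontinuous in $T$, so the same
bound holds on all of $\G(n,d,s)$. But $Z(\Delta_{n,d})$ is cut out by $d$
monomials in disjoint sets of variables, and has codimension $d$.
\end{proof}

For the second argument take $n=4$ and $s=0$. At each of three vertices choose
two vectors, and contract $H$ in all eight possible ways. We obtain eight vectors
at the fourth vertex. By Laplace expansion they lie in the span of six rows, so
their $7\times7$ minors vanish. This gives only $d\le6$, whereas Proposition
\ref{weak} gives $d\le3$. Its advantage is that, by Proposition \ref{odd}, the
fourth vertex can be replaced by any odd set at no cost.

\section{Equations for $\G(n,d,s)$}\label{eqsec}

In this section $k=\C$. Let $\ell$ be as in Theorem \ref{limitthm} and put
$r=s+2\ell+1$, so that $r\le2^\ell$. Assume for now that $n>\ell$ and $d\ge r$.
Choose distinct vertices $p_0,\dotsc,p_{\ell-1}$, and let $S$ be the set of the
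other vertices. Then $|S|$ is odd. Give every vertex of $S$ the frame
$(1,\dotsc,r)$. For $m\ge0$ let
$$\tau_m=(1^m,2^m,\dotsc,r^m,0,\dotsc,0)\in\C^d.$$

Let $0\le i<r$, with binary expansion $i=\sum_{j<\ell}i_j2^j$. For a tensor $T$
on $V$, let $T^{(i)}$ be the tensor on $S$ obtained by contracting at each $p_j$
with $\tau_{i_j2^j}$. Define
$$\Phi(T)=[T^{(0)},\dotsc,T^{(r-1)}].$$
This is a form of degree $r$ in the entries of $T$.

\begin{proposition}\label{equation}
The form $\Phi$ vanishes on $\G(n,d,s)$, and
$$\Phi(\Delta_{n,d})=\prod_{1\le a<b\le r}(b-a).$$
\end{proposition}
\begin{proof}
Let $T\in\E_V(\Lambda)$ with $\dim\Lambda\le s$. Only the vectors $\tau_0$ and
$\tau_{2^j}$ are used at $p_j$. Let $\Lambda'$ be spanned by $\Lambda$ and the
$2\ell$ corresponding sources $\lambda_{p_j}^t$. By Lemma \ref{contract}, every
$T^{(i)}$ lies in $\E_S(\Lambda')$. Since $\dim\Lambda'\le s+2\ell<r$,
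Proposition \ref{odd} gives $\Phi(T)=0$. As $\Phi$ does not depend on the
weighting or on $\Lambda$, it vanishes on the closure.

For the second statement, note that
$\Delta_{n,d}^{(i)}=\sum_{c=1}^rc^i\delta_c$. The bracket
$[\delta_{c_1},\dotsc,\delta_{c_r}]$ is zero unless $(c_1,\dotsc,c_r)$ is a
permutation $\pi$ of $[r]$, in which case it is $(\sgn\pi)^{|S|}=\sgn\pi$. So
$\Phi(\Delta_{n,d})$ is the Vandermonde determinant $\det(c^i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limitthm}]
If $n\le\ell$, then Proposition \ref{weak} gives $d<s+\ell$. If $n>\ell$, then
Proposition \ref{equation} excludes $d\ge s+2\ell+1$. For the last assertion
take $s=0$ and $\ell=3$.
\end{proof}

The equation also gives a gap that does not depend on the size of the graph.
Write $\|T\|=\sum_\omega|T_\omega|$.

\begin{corollary}\label{gap}
Let $n,s,\ell$ be as in Theorem \ref{limitthm}, with $n>\ell$ and $d>s+2\ell$.
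There is an $\varepsilon>0$, depending only on $s+2\ell$, such that
$\|T-\Delta_{n,d}\|\ge\varepsilon$ for all $T\in\G(n,d,s)$.
\end{corollary}
\begin{proof}
Distinct families $\sigma$ give distinct tuples of words, so the absolute value
of a bracket is at most the product of the norms of its arguments. Put
$\eta=\|T-\Delta_{n,d}\|$. Then $\|\Delta_{n,d}^{(i)}\|\le r^{i+1}$ and
$\|T^{(i)}-\Delta_{n,d}^{(i)}\|\le r^i\eta$. By multilinearity,
$$1\le|\Phi(T)-\Phi(\Delta_{n,d})|\le r^{r(r-1)/2}\bigl((r+\eta)^r-r^r\bigr),$$
which bounds $\eta$ from below in terms of $r$.
\end{proof}

In the other direction we have the following. For $s=0$ it is the familiar
construction that produces the prism from $K_4$.

\begin{proposition}\label{lower}
If $n\ge4$ is even, then $\Delta_{n,s+3}\in\G(n,s+3,s)$.
\end{proposition}
\begin{proof}
First let $s=0$. The case $n=4$ is given by $K_4$. Given any weighting with
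three colors, replace a vertex $v$ by three vertices $v_1,v_2,v_3$. Give $v_c$
the edges that had color $c$ at $v$, with their weights multiplied by
$\varepsilon$. Whenever $\{a,b,c\}=[3]$, join $v_a$ to $v_b$ by an edge of
weight $1/\varepsilon$ with color $c$ at both ends.

The perfect matchings that use an edge of the triangle reproduce the old tensor
$H$, with the color of $v$ copied to $v_1,v_2,v_3$. The others contribute
$O(\varepsilon^3)$. So copying a color is a linear map that takes $\G(n,3,0)$
into $\G(n+2,3,0)$. It takes $\Delta_{n,3}$ to $\Delta_{n+2,3}$, and the case
$s=0$ follows by induction.

For general $s$, use the same weightings, with no edges in the new colors. For
each new color $c$, let $\mu_c$ be the indicator function of $V\times\{c\}$, and
let $\Lambda$ be the span of these $s$ sources. The coefficient of $z^n$ in
$E_V(z\mu_c)$ is $\delta_c$, and $E_V(0)=H$. Hence
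$H+\sum_{c>3}\delta_c\in\E_V(\Lambda)$, and we pass to the limit.
\end{proof}

\section{Hafnians with a Repeated Row}\label{repsec}

In this section and the next two, $n\ge4$ is even, $d=3$, and $w$ is a GHZ
weighting. The characteristic is arbitrary. Extending the field, we assume that
$k$ is algebraically closed.

The part of degree $j$ in $t$ of $E_\omega(\lambda_p^t)$ records the hafnians in
which the vertex $p$ is repeated $j$ times. Our hypothesis prescribes only the
part with $j=1$. We show that on words with at most two colors there is nothing
else.

\begin{proposition}\label{repeat}
Let $p\in V$ and $S=V\setminus\{p\}$, and let $t=(t_1,t_2,t_3)$ be
indeterminates. If the word $\omega$ on $S$ omits a color, then
$$E_\omega(\lambda_p^t)=\begin{cases}t_a&\text{if }\omega=a^S,\\
0&\text{if $\omega$ is not constant.}\end{cases}$$
\end{proposition}
\begin{proof}
Put $\Psi(t)=E_S(\lambda_p^t)$. By \eqref{laplace} with $\mu=0$, the linear part
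of $\Psi(t)$ is $\sum_at_a\delta_a$. Since $|S|$ is odd, Lemma \ref{two} gives
$[\Psi(zt),\Psi(t)]=0$ for every $2$-frame. The coefficient of $z$ is
\begin{equation}\label{minor}
\sum_at_a[\delta_a,\Psi(t)]=0.
\end{equation}

Suppose that $\omega$ omits $c$, and use the frame $(c,\omega(v))$ at $v$. Then
$[\delta_c,\Psi]=\Psi_\omega$. For $a\ne c$, the bracket $[\delta_a,\Psi]$ is
zero unless $\omega=a^S$, in which case it is $-\Psi_{c^S}$. So \eqref{minor}
says that $\Psi_\omega=0$ if $\omega$ is not constant, and that
$t_c\Psi_{a^S}=t_a\Psi_{c^S}$. Hence there is one polynomial $\phi$ with
$\Psi_{a^S}=t_a\phi(t)$ for all $a$, and $\phi(0)=1$.

It remains to show that $\phi$ is constant. With the frame $(1,2)$ at every
vertex and a second set of indeterminates $t'$, we have
$$[\Psi(t),\Psi(t')]=(t_1t'_2-t_2t'_1)\,\phi(t)\,\phi(t').$$
Choose nonzero $\beta,\gamma\in k$ with $\beta^2+\gamma^2=1$. By Lemma
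\ref{orth}, the left side is unchanged by the substitution
$(t,t')\mapsto(\beta t+\gamma t',-\gamma t+\beta t')$. So is
$t_1t_2'-t_2t_1'$, and therefore so is $\phi(t)\phi(t')$. Setting $t'=0$ gives
$\phi(t)=\phi(\beta t)\phi(-\gamma t)$. Thus $\deg\phi=2\deg\phi$, and $\phi=1$.
\end{proof}

Expanding at a second vertex by \eqref{laplace} gives the form that we will use.

\begin{corollary}\label{pair}
Let $p\ne q$, let $U=V\setminus\{p,q\}$, and let $a\ne b$ be colors. On the
words $U\to\{a,b\}$ we have
$$\partial_{\lambda_q^a}E_U(\lambda_p^t)+\lambda_p^t(q,a)\,E_U(\lambda_p^t)=t_a\delta_a.$$
\end{corollary}

The same identity holds on the same words with $a$ and $b$ exchanged, or with
$p$ and $q$ exchanged. In the next two sections all brackets are taken on $U$,
with the frame $(a,b)$ at every vertex. They involve only the words
$U\to\{a,b\}$, and they satisfy
\begin{equation}\label{pure}
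[\delta_a,T]=T_{b^U},\qquad[T,\delta_b]=T_{a^U}.
\end{equation}
We let $P=(P_1,P_2)$ and $Q=(Q_1,Q_2)$ be pairs of indeterminates, and put
$$x=P\cdot P,\qquad y=P\cdot Q,\qquad z=Q\cdot Q.$$
If any one of $P_1,P_2,Q_1,Q_2$ is set to zero, then $x,y,z$ remain
algebraically independent, because the other three indeterminates are algebraic
over $k(x,y,z)$. Also, for a polynomial $f$ with partial derivative $f_y$,
\begin{equation}\label{chain}
\frac{\partial}{\partial Q_1}f(x,y,z)=P_1f_y(x,y,z)\qquad\text{at }Q_1=0.
\end{equation}
Finally, we abbreviate $H_{c^S}$ to $h_c(S)$.

\section{Bichromatic Edges}\label{bisec}

\begin{lemma}\label{omit}
Let $p\ne q$ and $U=V\setminus\{p,q\}$. For every color $b$, the polynomial
$E_{b^U}(\lambda_p^t)$ does not depend on $t$.
\end{lemma}
\begin{proof}
Choose $a\ne b$. Since $|U|$ is even, Lemma \ref{two} gives a polynomial $f$
over $k[t]$ with
$$[E_U(P_1\lambda_p^t+Q_1\lambda_q^a),\,E_U(P_2\lambda_p^t+Q_2\lambda_q^a)]=f(x,y,z).$$
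Apply $\partial/\partial Q_1+P_1\lambda_p^t(q,a)$ and set $Q=0$. On the left use
Corollary \ref{pair}, with $P_1t$ in place of $t$, and then \eqref{pure}. On the
right use \eqref{chain}. After canceling $P_1$ we obtain
$$t_aE_{b^U}(P_2\lambda_p^t)=g(P_1^2+P_2^2),$$
where $g(x)=f_y(x,0,0)+\lambda_p^t(q,a)f(x,0,0)$. The left side does not involve
$P_1$, so $g$ does not involve $x$. Hence the left side does not involve $P_2$
either. Comparing $P_2=1$ with $P_2=0$ proves the lemma.
\end{proof}

\begin{proposition}\label{diag}
If $c\ne b$, then $w_{uv}^{cb}=0$ for all $u,v$.
\end{proposition}
\begin{proof}
Fix $b$. For each color $c$, let $W^c$ be the $n\times n$ matrix
$(w_{uv}^{cb})_{u,v}$. Let $C$ be the matrix with zero diagonal and with
$C_{uv}=h_b(V\setminus\{u,v\})$ for $u\ne v$. We compute $W^cC$.

By expansion at $p$, the entry $(W^cC)_{pp}$ is the hafnian of the word that is
$c$ at $p$ and $b$ elsewhere. It is $1$ if $c=b$ and $0$ otherwise.

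Now let $q\ne p$ and $U=V\setminus\{p,q\}$. The quadratic part of
$E_{b^U}(\lambda_p^t)$ is
$$B(t)=\sum_{\{u,v\}\subset U}\lambda_p^t(u,b)\,\lambda_p^t(v,b)\,h_b(U\setminus\{u,v\}),$$
and it is zero by Lemma \ref{omit}. Expanding each $C_{uq}$ at $p$, we find
\begin{equation*}
\begin{split}
(W^cC)_{pq}&=\sum_{u\in U}w_{pu}^{cb}\sum_{v\in U\setminus\{u\}}w_{pv}^{bb}\,h_b(U\setminus\{u,v\})\\
&=B(e_c+e_b)-B(e_c)-B(e_b)=0.
\end{split}
\end{equation*}
This includes the case $c=b$. Thus $W^bC=I$, so $C$ is invertible. For $c\ne b$
we have $W^cC=0$, and hence $W^c=0$.
\end{proof}

\section{Monochromatic Edges}\label{monosec}

From now on we write $w^a_{pq}$ for $w^{aa}_{pq}$. By Proposition \ref{diag},
the row $\lambda_p^a$ vanishes on all colors other than $a$.

\begin{proposition}\label{edge}
If $w_{pq}^a\ne0$, then $w_{pq}^a\,h_a(V\setminus\{p,q\})=1$.
\end{proposition}
\begin{proof}
Put $\alpha=w^a_{pq}$ and $U=V\setminus\{p,q\}$, and write $E$ for $E_U$. We
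first choose $b\ne a$ so that
\begin{equation}\label{choice}
w_{pq}^bH_\omega=0\qquad\text{for all }\omega\colon U\to\{a,b\}.
\end{equation}
If $w^b_{pq}=0$ for some $b$, take that $b$. Otherwise take any $b\ne a$, and
let $c$ be the third color. Extending $\omega$ by $c$ at both $p$ and $q$ gives
a nonconstant word with hafnian $w^c_{pq}H_\omega$. Since $w^c_{pq}\ne0$, we get
$H_\omega=0$, and \eqref{choice} holds again.

All identities between tensors below are meant on the words $U\to\{a,b\}$. Write
$\partial=\partial_{\lambda_p^b}$ and $\partial'=\partial_{\lambda_q^b}$.
Extending $\omega$ by $b$ at $p$ and $q$ gives a word with hafnian
$w^b_{pq}H_\omega+\partial\partial'E_\omega(0)$. So \eqref{choice} implies
\begin{equation}\label{origin}
\partial\partial'E(0)=\delta_b.
\end{equation}
Put $\mu_i=P_i\lambda_p^a+Q_i\lambda_q^a$ for $i=1,2$, and define
$$F=[\partial E(\mu_1),\,\partial'E(\mu_2)],\qquad
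G=[E(\mu_1),\,\partial\partial'E(\mu_2)].$$
By \eqref{origin} and \eqref{pure}, the value of $G$ at $P=Q=0$ is $h_a(U)$. We
will show that $G$ is the constant $1/\alpha$.

We begin with the consequences of Corollary \ref{pair}. With $a$ and $b$
exchanged and $t=P_2e_a$, it gives $\partial'E(P_2\lambda_p^a)=0$. Exchanging
$p$ and $q$ as well gives $\partial E(Q_1\lambda_q^a)=0$. Therefore
\begin{equation}\label{bdry}
F=0\ \text{ at }Q_2=0,\qquad F=0\ \text{ at }P_1=0.
\end{equation}
Let $\LL$ be the operator that applies $\partial/\partial Q_1+\alpha P_1$ and
then sets $Q_1=0$. Apply Corollary \ref{pair} with $t=P_1e_a+\theta e_b$, and
compare the coefficients of $\theta^0$ and $\theta^1$. This gives
$\LL E(\mu_1)=P_1\delta_a$ and $\LL\,\partial E(\mu_1)=0$. Since $\mu_2$
vanishes on the color $b$, we also have
$\partial\partial'E_{b^U}(\mu_2)=\partial\partial'E_{b^U}(0)=1$. Hence
\begin{equation}\label{ode}
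\LL F=0,\qquad\LL G=P_1.
\end{equation}

Next we determine the shape of $F$ and $G$. Let $X$ and $Y$ be two more pairs of
indeterminates, and let $K$ be the part of
$$[E(\mu_1+X_1\lambda_p^b+Y_1\lambda_q^b),\,E(\mu_2+X_2\lambda_p^b+Y_2\lambda_q^b)]$$
that is bilinear in $X$ and $Y$. Then $F$ is the coefficient of $X_1Y_2$ in $K$,
and $G$ is the coefficient of $X_2Y_2$. By Lemma \ref{two} there are
$f_0,\dotsc,f_4\in k[x,y,z]$ with
\begin{equation*}
\begin{split}
K=f_0\,X\cdot Y&+f_1(X\cdot P)(Y\cdot P)+f_2(X\cdot P)(Y\cdot Q)\\
&+f_3(X\cdot Q)(Y\cdot P)+f_4(X\cdot Q)(Y\cdot Q).
\end{split}
\end{equation*}
In particular,
$$F=f_1P_1P_2+f_2P_1Q_2+f_3Q_1P_2+f_4Q_1Q_2.$$
At $Q_2=0$, condition \eqref{bdry} gives $f_1P_1+f_3Q_1=0$, and multiplying by
$Q_1$ gives $yf_1+zf_3=0$. At $P_1=0$ it gives $f_3P_2+f_4Q_2=0$, and
multiplying by $P_2$ gives $xf_3+yf_4=0$. By algebraic independence, both
relations hold in $k[x,y,z]$. So there is a polynomial $\kappa$ with
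$$f_1=-z\kappa,\qquad f_3=y\kappa,\qquad f_4=-x\kappa.$$
As all four vectors have only two coordinates,
$$\det\begin{pmatrix}X\cdot Y&X\cdot P&X\cdot Q\\
Y\cdot P&x&y\\ Y\cdot Q&y&z\end{pmatrix}=0.$$
Subtracting $\kappa$ times this determinant from $K$ removes the terms in
$f_1,f_3,f_4$. We are left with
$$K=g\,X\cdot Y+f\,(X\cdot P)(Y\cdot Q)$$
for some $f,g\in k[x,y,z]$. Thus $F=fP_1Q_2$ and $G=g+fP_2Q_2$.

By \eqref{chain} and algebraic independence, the first equation of \eqref{ode}
becomes $f_y+\alpha f=0$. Since $\alpha\ne0$, the operator
$\partial/\partial y+\alpha$ preserves the degree in $y$ of a nonzero
polynomial, and so it is injective. Hence $f=0$ and $G=g$. The second equation
of \eqref{ode} now becomes $g_y+\alpha g=1$, whose only polynomial solution is
$g=1/\alpha$.
\end{proof}

\begin{corollary}\label{cubic}
Suppose that $\chara k=0$ or $\chara k>n-4$. Then the three sets
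$M_a=\{pq\mid w^a_{pq}\ne0\}$ are pairwise disjoint perfect matchings of $V$.
\end{corollary}
\begin{proof}
Let $pq\in M_a$ and $b\ne a$. The word that is $b$ at $p,q$ and $a$ elsewhere
has hafnian $w^b_{pq}h_a(V\setminus\{p,q\})=0$. The second factor is nonzero by
Proposition \ref{edge}, so $pq\notin M_b$.

Let $m_a$ be the number of edges of $M_a$ at a vertex $p$. Expansion at $p$ and
Proposition \ref{edge} give
$$1=h_a(V)=\sum_{q\ne p}w_{pq}^a\,h_a(V\setminus\{p,q\})=m_a$$
in $k$. So each $m_a$ is positive. By disjointness $m_1+m_2+m_3\le n-1$, and
hence $0\le m_a-1\le n-4$. Since $m_a-1$ vanishes in $k$, the hypothesis on the
characteristic forces $m_a=1$.
\end{proof}

\section{The Krenn--Gu Conjecture}\label{KGsec}

Corollary \ref{cubic} leaves no room for cancellation, so we are in the
situation treated by Bogdanov \cite{Bo}. We include a proof of his lemma.

\begin{lemma}\label{bog}
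If $M_1,M_2,M_3$ are pairwise disjoint perfect matchings on $n\ge6$ vertices,
then their union contains a fourth perfect matching.
\end{lemma}
\begin{proof}
If $M_1\cup M_2$ has more than one cycle, use $M_1$ on one cycle and $M_2$ on
the others. Otherwise number the vertices $1,\dotsc,n$ along the cycle. If an
edge of $M_3$ joins vertices of opposite parity, deleting its ends leaves two
paths with an even number of vertices each. We complete that edge to a perfect
matching along these paths.

In the remaining case, choose $ij\in M_3$ with $j-i$ positive and minimal. Then
$j-i\ge2$, and by minimality the partner $l$ of $i+1$ in $M_3$ lies outside the
interval $[i,j]$. The vertices $i,i+1,j,l$ occur in this cyclic order and
alternate in parity. Deleting them leaves paths with an even number of vertices
each. Matching along these paths gives a perfect matching with exactly two edges
of $M_3$, and it is new because $n\ge6$.
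\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The restriction of a GHZ weighting to any three colors is again a GHZ weighting.
Apply Proposition \ref{diag} and Corollary \ref{cubic} to every triple of
colors. It follows that there are no bichromatic edges, and that the edges of
nonzero weight form $d$ pairwise disjoint perfect matchings $M_1,\dotsc,M_d$,
one in each color.

Each vertex now lies on exactly one edge of each color, so each $H_\omega$ has
at most one nonzero term. If $n\ge6$, the fourth matching of Lemma \ref{bog}
induces a nonconstant word $\omega$ on $V$ with $H_\omega\ne0$, which is a
contradiction. Therefore $n=4$. Since $K_4$ has exactly three perfect matchings,
$d=3$.
\end{proof}

\section{Conclusion}

Over $\C$, the largest number of colors in a GHZ weighting is $3$ for $n=4$ and
$2$ for every even $n\ge6$. For limits of weightings we have shown that the
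answer lies between $3$ and $6$, but I have not been able to decide the cases
$d=4,5,6$ when $n\ge6$. More generally, it would be interesting to know whether
the logarithmic term in Theorem \ref{limitthm} can be removed, so that
Proposition \ref{lower} is sharp.

Two smaller questions remain. The gap in Corollary \ref{gap} is uniform in $n$
for the sum of the absolute values of the entries, and our argument does not give
such uniformity for the Euclidean norm. Also, the characteristic enters the proof
of Theorem \ref{mainthm} only in the last line of Corollary \ref{cubic}. In
characteristic $p\le n-4$ we still know that there are no bichromatic edges and
that every color degree is $1$ modulo $p$, but I do not know whether this is
enough.

\end{document}
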